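# Stable Assignments in Small Groups – a Direct Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Why can a continuum of agents always be divided into groups of bounded size so that no new group wants to form? Wang (2020) proved that such a division exists, with continuous payoffs, by passing to a multi-marginal transport problem. We give a one-page proof that stays in the original game. It rests on one observation: the Lipschitz envelope of an unblocked payoff function is unblocked, for all group sizes at once. We also show that the companion result for groups of positive mass fails as stated, and we prove a corrected version.

## 1 Introduction

A continuum of players form groups of at most $N$ members, and each group divides a surplus determined by its members' types. An assignment of players to groups is stable if the surpluses can be divided so that no group could pay all of its members more. The main theorem of Wang (2020) says that a stable assignment with continuous payoffs exists whenever the type space is compact and the surplus is continuous.

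Wang's proof replicates every group to size $N!$, converts assignments into symmetric transport plans, and applies the duality theorem of Kellerer (1984). Replication destroys the continuity of the surplus. Continuous payoffs are recovered one group size $n$ at a time, by conjugating $n$ potentials in turn and averaging them, and the sizes are then recombined. Even for a single size, the standard self-contained treatment uses successive conjugation and a normalization of the potentials; see Cheryala, Alaya and Bouzebda (2026).

In this paper, we prove the same theorem, together with its duality relation, without replication, symmetrization, conjugation or any transport theorem.

Methodologically, we measure the distance between two types by the most that exchanging one for the other can change a surplus. We then lower each type's payoff to the cheapest cost of a substitute, counting the substitute's payoff plus this distance. The new payoffs are equicontinuous and still unblocked, so a cheapest unblocked payoff function exists. The classical Hahn–Banach argument supplies an assignment that pays for it.

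Section 2 treats finite-size groups. The whole proof of the main theorem is in Sections 2.1 and 2.3. Section 3 treats positive-size groups, and Section 4 concludes. The appendix concerns only supplementary results.

## 2 Games with Finite-Size Groups

### 2.1 Model

We use Wang's model. A game is a tuple $((I,\mu),s,N',N)$, where the integers $1\le N'\le N$ bound the group sizes.

#### 2.1.1 Type Space and Groups

Types form a compact metric space $(I,d)$ and are distributed according to a finite Borel measure $\mu$. An $n$-person *group* is a multiset $[i_1,\dots,i_n]$ of types. The set $\mathcal G_n$ of these groups is the quotient of $I^n$ by permutations, with metric $\min_\sigma\max_k d(i_k,j_{\sigma(k)})$. The disjoint union $\mathcal G=\bigcup_{n=N'}^N\mathcal G_n$ is compact and metrizable.

For a function $v$ on $I$, write
$$\hat v([i_1,\dots,i_n])=v(i_1)+\dots+v(i_n).$$
If $v$ is continuous, so is $\hat v$. Since $v\mapsto\hat v$ preserves pointwise limits, $\hat v$ is Borel whenever $v$ is.

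#### 2.1.2 Surplus Function

The *surplus function* $s:\mathcal G\to[0,\infty)$ satisfies one assumption.

**(A1)** $s$ is continuous on each $\mathcal G_n$.

#### 2.1.3 Assignments

An *assignment* is a finite non-negative Borel measure $\tau$ on $\mathcal G$ such that
$$\int_{\mathcal G}\widehat{\mathbf 1_A}\,d\tau=\mu(A)\qquad\text{for all Borel }A\subset I.\tag{1}$$
The integrand counts the members whose types lie in $A$, so (1) is Wang's consistency condition for the restrictions $\tau_n=\tau|_{\mathcal G_n}$. Let $\mathrm T$ be the set of assignments.

The left side of (1) is a measure in $A$, and the integral of $v$ against it is $\int\hat v\,d\tau$. Finite Borel measures on $I$ are determined by continuous functions. Hence (1) is equivalent to
$$\int_{\mathcal G}\hat v\,d\tau=\int_I v\,d\mu\qquad\text{for all }v\in C(I),\tag{2}$$
and it implies the same identity for every non-negative Borel $v$.

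#### 2.1.4 Stability

The set of *unblocked* payoff functions is
$$\mathcal U=\{u:I\to\mathbb R\ \text{ Borel and }\mu\text{-integrable}:\ \hat u\ge s\text{ on }\mathcal G\}.$$
Every $u\in\mathcal U$ is non-negative, because $Nu(i)\ge s([i,\dots,i])\ge0$.

An assignment $\tau$ is *stable* if some $u\in\mathcal U$ satisfies $\hat u\le s$ at every point of $\operatorname{supp}\tau$. Such a $u$ is an *imputation* associated with $\tau$.

### 2.2 Results

The following are Theorems 1 and 2 of Wang (2020), together with his characterization of stability.

**Theorem 1.** *Under (A1), there is a stable assignment with a continuous associated imputation.*

**Theorem 2.** *Under (A1),*
$$\max_{\tau\in\mathrm T}\int_{\mathcal G}s\,d\tau=\min_{u\in\mathcal U}\int_Iu\,d\mu,$$
*and a continuous function attains the minimum. The stable assignments are exactly the maximizers.*

#### 2.2.1 Remarks

The proof gives a modulus of continuity. Define
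$$\rho(i,j)=\sup\big|s([i,h_2,\dots,h_n])-s([j,h_2,\dots,h_n])\big|,$$
where the supremum is over $N'\le n\le N$ and $h_2,\dots,h_n\in I$. Our imputation satisfies
$$|u(i)-u(j)|\le\rho(i,j).\tag{3}$$

In fact, every imputation $u$ of a stable assignment $\tau$ satisfies (3) on $\operatorname{supp}\mu$. The types that occur in groups of $\operatorname{supp}\tau$ form a compact set, which has full measure by (1) and so contains $\operatorname{supp}\mu$. If $i$ belongs to $G\in\operatorname{supp}\tau$ and $G'$ is obtained by replacing $i$ with $j$, then $u(i)-u(j)\le s(G)-s(G')\le\rho(i,j)$.

#### 2.2.2 Extensions

Wang also indicates extensions to non-compact type spaces and discontinuous surpluses. We prove the following version in Appendix A.2.

**Proposition 1.** *Let $I$ be Polish and $\mu\neq0$. Let $s\ge0$ be upper semi-continuous, with $s\le\hat a$ for some integrable $a$. Then there are an assignment $\tau$ and an integrable $u:I\to[0,\infty]$ such that $\hat u\ge s$ everywhere, with equality $\tau$-almost everywhere. If $s$ is Lipschitz, $u$ can be taken real-valued and Lipschitz, and equality holds on $\operatorname{supp}\tau$.*

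### 2.3 Proof

We first find the payoffs, then the assignment, and then check that they fit together. We use three textbook theorems, in which $X$ denotes a compact metric space.

- **Arzelà–Ascoli.** A closed, bounded, equicontinuous subset of $C(X)$ is compact.
- **Hahn–Banach.** Let $p$ be a real-valued sublinear function on a real vector space. A linear functional on a subspace that is dominated by $p$ extends to a linear functional on the whole space that is dominated by $p$.
- **Riesz.** A positive linear functional on $C(X)$ is integration against a finite non-negative Borel measure.

#### 2.3.1 The Payoffs

**Lemma 1.** *Some continuous $u\in\mathcal U$, satisfying (3), minimizes $\int u\,d\mu$ over $\mathcal U$.*

*Proof.* The function $\rho$ is symmetric, vanishes on the diagonal and satisfies the triangle inequality. Since $s$ is uniformly continuous, $\rho(i,j)\to0$ uniformly as $d(i,j)\to0$. So the functions satisfying (3) are equicontinuous.

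Given $u\in\mathcal U$, define its envelope
$$u^\flat(i)=\inf_{j\in I}\,\{u(j)+\rho(i,j)\}.$$
Then $0\le u^\flat\le u$, and $u^\flat$ satisfies (3) by the triangle inequality. Replacing the members of a group one at a time gives, for any $j_1,\dots,j_n\in I$,
$$s([i_1,\dots,i_n])\le s([j_1,\dots,j_n])+\sum_{k=1}^n\rho(i_k,j_k)\le\sum_{k=1}^n\big(u(j_k)+\rho(i_k,j_k)\big).$$
Taking the infimum over each $j_k$ separately shows that $u^\flat\in\mathcal U$.

Let $M=\max s$. The function $\min(u^\flat,M)$ also satisfies (3). It is unblocked, since payoffs are non-negative and a member paid $M$ covers any surplus alone. Thus every element of $\mathcal U$ lies above an element of
$$\mathcal K=\{w\in\mathcal U:\ 0\le w\le M,\ w\text{ satisfies (3)}\}.$$
The set $\mathcal K$ contains the constant $M$ and is compact in $C(I)$ by Arzelà–Ascoli. So the integral attains a minimum on $\mathcal K$, and this is its minimum on $\mathcal U$. ∎

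#### 2.3.2 The Assignment

For $f\in C(\mathcal G)$, let $p(f)$ be the cost of preventing blocking when the surplus is $f$:
$$p(f)=\inf\Big\{\int_Iv\,d\mu:\ v\in C(I),\ \hat v\ge f\Big\}.$$

**Lemma 2.** *There is an assignment $\tau$ with $\int s\,d\tau=p(s)$.*

*Proof.* The constant $\|f\|_\infty$ is admissible in the infimum. The groups $[i,\dots,i]$ show that every admissible $v$ is at least $-\|f\|_\infty/N$. So $p$ is finite and $p(0)=0$. Adding and scaling admissible functions shows that $p$ is sublinear.

In particular $-p(s)\le p(-s)$, so the functional $ts\mapsto tp(s)$ on the line through $s$ is dominated by $p$. By Hahn–Banach, there is a linear $L\le p$ on $C(\mathcal G)$ with $L(s)=p(s)$.

If $f\le0$, then $v=0$ is admissible, so $L(f)\le p(f)\le0$. Thus $L$ is positive, and by Riesz it is integration against a measure $\tau$. For every $v\in C(I)$,
$$\int\hat v\,d\tau\le p(\hat v)\le\int v\,d\mu.$$
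Applying this to $v$ and to $-v$ gives (2). ∎

#### 2.3.3 Existence

*Proof of Theorems 1 and 2.* Take $u$ from Lemma 1 and $\tau$ from Lemma 2. Since $u$ is continuous and minimizes over all of $\mathcal U$, we have $\int u\,d\mu=p(s)$. By (2), every assignment $\tau'$ satisfies
$$p(s)-\int s\,d\tau'=\int(\hat u-s)\,d\tau'\ge0.$$
The left side is zero for $\tau'=\tau$. This proves the duality relation, with both optima attained.

For any maximizer $\tau'$, the continuous non-negative function $\hat u-s$ has integral zero, so it vanishes on $\operatorname{supp}\tau'$. Hence every maximizer, and in particular $\tau$, is stable with the continuous imputation $u$.

Conversely, if $\tau'$ is stable with imputation $w$, then $\int s\,d\tau'=\int\hat w\,d\tau'=\int w\,d\mu\ge p(s)$. So $\tau'$ is a maximizer. ∎

### 2.4 Example

The following example shows why the envelope is easier to use than the conjugate. Take one type, $N'=N=2$, surplus $2$ and the unblocked payoff $u=3$. The conjugate $\sup_j\{s([i,j])-u(j)\}$ equals $-1$, which is blocked.

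The conjugate overshoots because every member claims the group's whole slack. The classical proof avoids this by keeping one potential for each position in the group and updating them in turn. The envelope only has to make payoffs regular, and it never overshoots.

### 2.5 Related Literature

On the conceptual side, the model and Theorems 1 and 2 are due to Wang (2020). They build on the f-core of Kaneko and Wooders (1986). The use of duality to prove stability comes from the assignment games of Shapley and Shubik (1971) and Gretsky, Ostroy and Zame (1992). Greinecker and Kah (2021) and Greinecker and Vocke (2026) obtain stable outcomes in related matching models as limits of finite markets. We do not need, or reprove, Wang's transport reformulation, which also serves a computational purpose.

On the methodological side, the tools are old. Lemma 2 adapts the Hahn–Banach proof of transport duality; see Kellerer (1984) and Edwards (2010). Wang uses a related argument for positive-size groups. The envelope is the formula of McShane (1934), also known as the Pasch–Hausdorff envelope.

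Dual attainment by Arzelà–Ascoli is standard in transport theory, where equicontinuity is usually obtained by conjugation (Gangbo and Święch, 1998; Cheryala et al., 2026). The latter paper also compares types through the uniform distance between cost sections, which is our $\rho$. Di Marino, Lewin and Nenna (2022) study duality and Lipschitz potentials for a closely related problem with a variable number of marginals.

Our contribution is to use the envelope in place of conjugation. It acts on a single payoff function and respects all group sizes at once, so Lemma 2 can be applied directly on $\mathcal G$.

## 3 Games with Positive-Size Groups

### 3.1 Model

Now $I$ is Polish, $\mu$ is a probability measure and $0<\varepsilon'\le\varepsilon\le1$. The set $\mathcal G$ consists of the measures $0\le\nu\le\mu$ with $\varepsilon'\le\nu(I)\le\varepsilon$, and it carries the weak topology. Put $\hat v(\nu)=\int v\,d\nu$, and define $\mathrm T$ and $\mathcal U$ as before. An assignment $\tau$ is stable if some $u\in\mathcal U$ has $\hat u=s$ $\tau$-almost everywhere.

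Wang's assumptions on the surplus $s\ge0$ are:

**(B1)** $s$ is weakly upper semi-continuous.

**(B2)** $s\le\hat a$ for some bounded continuous $a$.

### 3.2 Results

Theorem 3 of Wang (2020) asserts that these assumptions guarantee a stable assignment. They do not.

**Proposition 2.** *There is a game satisfying (B1) and (B2) that has no stable assignment.*

*Proof.* Let $I=\{1,2,\dots\}$, $\mu(\{n\})=2^{-n}$ and $\varepsilon'=\varepsilon=1/2$. Set
$$s(\nu)=\inf_{n\ge1}\{2^n\nu(\{n\})+1/n\}.$$
This is an infimum of continuous functions, so (B1) holds. Since $s\le2$, (B2) holds with $a=4$.

Suppose that $\tau$ is stable with imputation $u$. By (1), $\tau$ has mass $2$, and $\int u\,d\mu=\int s\,d\tau\le1+2/n$ for every $n$. Hence $\int u\,d\mu\le1$.

Fix $k$, and put $t=1/(2k)$ and $c=1/2+t2^{-k}$. The measure $c\mu-t2^{-k}\delta_k$ is a group with surplus $c$. It does not block, so
$$c\le c\int u\,d\mu-t2^{-k}u(k)\le c-t2^{-k}u(k).$$
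Thus $u(k)\le0$ for every $k$. But then the group $\mu/2$, whose surplus is $1/2$, blocks. ∎

The step that fails in Wang's argument is the claim that $\min(u,a)\in\mathcal U$ whenever $u\in\mathcal U$. The equality of values survives, and one more continuity assumption restores existence.

**Theorem 3.** *Under (B1) and (B2),*
$$\max_{\tau\in\mathrm T}\int s\,d\tau=\inf_{u\in\mathcal U}\int u\,d\mu.$$
*If $s$ is also continuous in total variation, for instance if it is weakly continuous, then the infimum is attained and a stable assignment exists.*

The proof is in Appendix A.3.

## 4 Conclusions

With finite-size groups, stability follows from two facts. Unblocked payoffs can be made equicontinuous without raising them, so a cheapest one exists. The cost of preventing blocking is sublinear in the surplus, and a linear functional supporting it is an assignment. With positive-size groups the second fact persists, but a cheapest unblocked payoff function may fail to exist without a further assumption.

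## References

- Cheryala, Y., M. Z. Alaya and S. Bouzebda (2026). Mutually $c$-conjugate potentials in multimarginal optimal transport: dual representation and stability. arXiv:2601.17171.
- Di Marino, S., M. Lewin and L. Nenna (2022). Grand-canonical optimal transport. arXiv:2201.06859.
- Edwards, D. A. (2010). A simple proof in Monge–Kantorovich duality theory. *Studia Mathematica* 200.
- Gangbo, W. and A. Święch (1998). Optimal maps for the multidimensional Monge–Kantorovich problem. *Communications on Pure and Applied Mathematics* 51.
- Greinecker, M. and C. Kah (2021). Pairwise stable matching in large economies. *Econometrica* 89.
- Greinecker, M. and K. Vocke (2026). Many-to-many stable matching in large economies. arXiv:2604.26902.
- Gretsky, N. E., J. M. Ostroy and W. R. Zame (1992). The nonatomic assignment model. *Economic Theory* 2.
- Kaneko, M. and M. H. Wooders (1986). The core of a game with a continuum of players and finite coalitions: the model and some results. *Mathematical Social Sciences* 12.
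- Kellerer, H. G. (1984). Duality theorems for marginal problems. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 67.
- Komlós, J. (1967). A generalization of a problem of Steinhaus. *Acta Mathematica Academiae Scientiarum Hungaricae* 18.
- Korman, J., R. J. McCann and C. Seis (2013). Dual potentials for capacity constrained optimal transport. arXiv:1307.7774.
- McShane, E. J. (1934). Extension of range of functions. *Bulletin of the American Mathematical Society* 40.
- Shapley, L. S. and M. Shubik (1971). The assignment game I: the core. *International Journal of Game Theory* 1.
- Wang, X. (2020). Cooperation in small groups – an optimal transport approach. arXiv:2005.11244.

## A Omitted Proofs

Nothing here is used for Theorems 1 and 2. We need the theorem of Komlós (1967): a bounded sequence in $L^1(\mu)$ has a subsequence whose Cesàro means converge almost everywhere to an integrable function. Its use for dual attainment is a familiar device in transport theory.

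### A.1 Upper Semi-Continuous Surpluses

**Lemma 3.** *Let $X$ be a compact metric space, and let $E$ be a vector space of $\mu$-integrable functions containing the constants. Let $v\mapsto\hat v$ be a linear map $E\to C(X)$ such that $\hat1>0$, and such that $\hat v\ge0$ implies $\int v\,d\mu\ge0$. For every bounded upper semi-continuous $s$ on $X$, there is a finite measure $\tau\ge0$ with $\int\hat v\,d\tau=\int v\,d\mu$ for all $v\in E$ and*
$$\int s\,d\tau=\inf\Big\{\int v\,d\mu:\ v\in E,\ \hat v\ge s\Big\}.$$

*Proof.* The infimum defines a sublinear function $p$ on all bounded functions on $X$. It is finite: if $|f|\le c\hat1$, then $|p(f)|\le c\mu(I)$. As in Lemma 2, there is a positive linear $L\le p$ with $L(s)=p(s)$ and $L(\hat v)=\int v\,d\mu$.

Let $\tau$ represent $L$ on $C(X)$, and take continuous $f_m\downarrow s$. Then $\int s\,d\tau=\lim L(f_m)\ge L(s)=p(s)$. Integrating $\hat v\ge s$ gives the reverse inequality. ∎

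### A.2 Proof of Proposition 1

Embed $I$ as a Borel subset of a compact metric space $J$. By (1), assignments on $J$ are carried by groups from $I$. By (2), they form a weakly compact set $\mathrm T$, which is non-empty by Lemma 3.

Extend $\min(s,m)$ by zero to all groups from $J$, and let $s^m$ be its upper semi-continuous envelope. On groups from $I$, we have $s^m=\min(s,m)$ and $0\le s-s^m\le\hat a_m$, where $a_m=(a-m/N)^+$. Since $\int a_m\,d\mu\to0$, the map $\tau\mapsto\int s\,d\tau$ is a uniform limit of upper semi-continuous maps on $\mathrm T$. It therefore attains its maximum $W$ at some $\tau$.

Lemma 3 with $E=C(J)$ gives continuous functions $u_m$, necessarily non-negative, with $\hat u_m\ge s^m$ and $\int u_m\,d\mu\le W+1/m$. Let $u$ be the pointwise upper limit of the Cesàro means given by Komlós' theorem. Then $\hat u\ge s$ on all groups from $I$, and $\int u\,d\mu\le W$ by Fatou's lemma. Hence $\hat u=s$ $\tau$-almost everywhere.

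If $s$ is Lipschitz, then $\rho$ is at most a multiple of $d$. Since $u$ is finite somewhere, $u^\flat$ is real-valued and Lipschitz. As in Lemma 1, it is unblocked and at most $u$. Its group totals therefore equal $s$ almost everywhere, and on $\operatorname{supp}\tau$ by continuity. ∎

### A.3 Proof of Theorem 3

Identify each group with its density with respect to $\mu$. Then $\mathcal G$ is a weak\* compact metrizable subset of $L^\infty(\mu)$. Since $C_b(I)$ is dense in $L^1(\mu)$, this topology agrees on $\mathcal G$ with weak convergence of measures.

Lemma 3 applies with $E=L^1(\mu)$, because $\hat1\ge\varepsilon'$ and $\varepsilon\mu\in\mathcal G$. It gives an assignment $\tau$ with $\int s\,d\tau=V:=\inf_{\mathcal U}\int u\,d\mu$. Integrating $\hat u\ge s$ shows that no assignment does better.

Now let $s$ be continuous in total variation. It suffices to find $w\in\mathcal U$ with $\int w\,d\mu=V$, since then $\hat w=s$ $\tau$-almost everywhere. If $\varepsilon'=1$, the only group is $\mu$, and $w=s(\mu)$ works. Otherwise, take $u_k\in\mathcal U$ with $V_k:=\int u_k\,d\mu\to V$.

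We first bound this sequence, by a coercivity estimate in the spirit of Korman, McCann and Seis (2013). Put $\delta=\min(\varepsilon',1-\varepsilon')/2$. For measurable $|g|\le1$, the density $\varepsilon'+\delta(g-\int g\,d\mu)$ is a group. Since $s\ge0$,
$$\varepsilon'V_k+\delta\int(u_k-V_k)g\,d\mu\ge0.$$
Thus $\|u_k-V_k\|_1\le\varepsilon'V_k/\delta$. By Komlós' theorem and the convexity of $\mathcal U$, we may assume that $u_k\to u\in L^1(\mu)$ almost everywhere. By Egorov's theorem, the convergence is uniform outside each of a sequence of sets $A_m$ with $\mu(A_m)\to0$.

Fix a group $f$ of mass $c$. There are groups $f_m\to f$ in $L^1(\mu)$ such that $f_m$ equals a constant $c_m$ on $A_m$, with $c_m\to c$. If $c=1$, take $f_m=f$. If $c<1$, replace $f$ by $c$ on $A_m$, and restore the mass $c$ by mixing with the constant $0$ or $1$. The mixing weight tends to zero because $0<c<1$.

No-blocking gives
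$$s(f_m)\le\int u_k(f_m-c_m)\,d\mu+c_mV_k.$$
The integrand vanishes on $A_m$, so we may let $k\to\infty$. Then let $m\to\infty$, using dominated convergence and the continuity of $s$:
$$s(f)\le\int u(f-c)\,d\mu+cV.$$
The right side is $\hat w(f)$ for $w=u+V-\int u\,d\mu$. Hence $w\in\mathcal U$ and $\int w\,d\mu=V$. ∎
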